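\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cZ{\mathcal Z}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof that Tori Detect Invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schommer-Pries proved that a $d$-dimensional topological field theory, extended to codimension at least two, is invertible as soon as its value on the $(d-1)$-torus is invertible. We give a short proof of this theorem in its full generality, including arbitrary targets and tangential structures. The main observation is that, in codimension two, every product of spheres of positive dimensions is a retract of the torus. The proof uses a single dimensional reduction and no induction on the dimension.
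\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Summary of results}
An extended topological field theory of dimension $d$ is a symmetric monoidal functor
\[
 \cZ:\Bord^{(X,\xi)}_{d;n}\to\cC .
\]
Here $n\le d$, the target is any symmetric monoidal $(\infty,n)$-category, and for $0\le k\le n$ the $k$-morphisms of the source are $(d-n+k)$-dimensional bordisms with corners \cite{Lurie,CS}. The fibration $\xi:X\to BO(d)$ prescribes a tangential structure: each manifold carries a lift along $\xi$ of its tangent bundle, stabilized to rank $d$. The theory is \emph{invertible} if all its values are invertible, objects under the tensor product and morphisms under composition.

In answer to a question of Chao-Ming Jian, Schommer-Pries \cite{SP} showed that when $n\ge2$ it is enough to inspect one value for each component of $X$. A \emph{framing} will mean a trivialization of the tangent bundle, stabilized to rank $d$. A point $x\in X$, together with a basis of the plane $\xi(x)$, gives a map $EO(d)\to X$ over $BO(d)$, and hence a map $x_*$ from framings to $(X,\xi)$-structures. Let $\theta_{+1}$ be the $2$-framing of the circle as the boundary of a framed disk. Let $\theta_{+1\times\Lie}$ be the framing of $T^{d-1}=(S^1)^{d-1}$ which is $\theta_{+1}$ on the first factor and the Lie group framing on the others. When $d=2$, the structure $(X,\xi)$ is called \emph{spherophilic} if $S^2$ admits a structure in each component of $X$.

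We give a new proof of the following result, which is \cite[Th.~11.1]{SP}.\footnote{Numbered references to \cite{SP} are to the arXiv version of November 2015.}

\begin{theorem*}[Th.~\ref{thm:main}]
Let $n\ge2$, and suppose that $d\ge3$ or that $(X,\xi)$ is spherophilic. If $\cZ(T^{d-1},x_*\theta_{+1\times\Lie})$ is invertible for each $[x]\in\pi_0X$, then $\cZ$ is invertible.
\end{theorem*}

A theory is invertible once its values on $d$-dimensional handles are. Handles are contractible, so for $d\ge3$ it is enough to treat framed theories. This takes three steps.
\begin{enumerate}
\item The case $d=2$, applied to $\cZ(T^{d-2}\times-)$, shows that the object $\cZ(T^{d-2})$ is invertible.
\item For $p,q\ge1$ with $p+q=d-2$ there are split monomorphisms
\[
 1\to\cZ(S^{d-2})\to\cZ(S^p\times S^q)\to\cZ(T^{d-2}).
\]
The two ends are invertible, which forces all of these maps to be invertible. In particular so is $\cZ(S^p\times D^{q+1})$.
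\item The bordism $S^p\times D^{q+1}$ is the source of a handle. Once its value is invertible, an adjunction exchanges the handle for a disk.
\end{enumerate}
The geometric fact behind (2) is that $S^p\times S^q$ separates the two ends of a cylinder $S^{p+q}\times I$. Since (2) takes place below the top dimension, it involves only stable framings, and these behave well under products.

\subsection{Earlier work}
The only other proof of the theorem that we know is the original one. It treats $n=2$ by induction on $d$, using three kinds of dimensional reduction, obstruction theory for the structures they produce, and invariance under surgery. A second induction then handles $n>2$. None of this is needed below, and no result of \cite{SP} is assumed.

We do take several ideas from that paper. These are the case $r=1$ of Lemma~\ref{lem:chain}, the decomposition into handles with corners, the change of coordinates in Lemma~\ref{lem:tori}, and the idea of reducing to a spherophilic theory of surfaces. Step (1) is a special case of a step in \cite{SP}, and the retraction in Lemma~\ref{lem:split} is a form of the handle cancellation used in \cite[Sect.~3 and 7]{SP}. What we add is the chain of retracts ending in the torus, and its use in step (3).

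The two-dimensional case is due to Freed and Teleman for orientations, and to Schommer-Pries for spherophilic structures \cite[Prop.~4.1 and 8.5]{SP}. We keep their reduction to the cup and the saddle by means of adjoints, but replace the computation of an inverse to the saddle by the Yoneda lemma. Freed and Teleman also gave criteria for the invertibility of a fully extended oriented theory in terms of spheres and products of two spheres; see \cite[Sect.~1.1]{SP}. Criteria of a similar flavor for invertible $E_n$-algebras are proved in \cite{BV,SSS}.

Our route also avoids a difficulty. Lemma~9.3 of \cite{SP} asserts that reduction along a $(d-2)$-manifold $M$ of even Euler characteristic always yields a spherophilic structure. This fails as stated: for $4$-framings and $M=S^2$ it would give a framing of $S^2\times S^2$, whose Euler characteristic is $4$. We reduce only along a torus, where the issue does not arise.

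\subsection{Overview}
The paper proceeds as follows.
\begin{itemize}
\item Section~\ref{sec:cat} contains two categorical lemmas.
\item Section~\ref{sec:handles} fixes conventions and reduces invertibility to handles.
\item Section~\ref{sec:two} treats the case $d=2$.
\item Sections~\ref{sec:tori} and \ref{sec:spheres} carry out steps (1) and (2).
\item Section~\ref{sec:main} carries out step (3) and completes the proof.
\end{itemize}

\section{Categorical preliminaries}\label{sec:cat}

A \emph{split monomorphism} is a morphism with a left inverse.

\begin{lemma}\label{lem:chain}
Let $y_0\to y_1\to\dots\to y_r$ be split monomorphisms in a symmetric monoidal category. If the objects $y_0$ and $y_r$ are invertible, then all of these morphisms are isomorphisms.
\end{lemma}

\begin{proof}
After tensoring with the inverse of $y_0$ we may assume $y_0=1$. Let $f:1\to y_r$ be the composite and let $g$ be a left inverse. Since $y_r$ is invertible, $fg=\lambda\cdot\id$ for a scalar $\lambda\in\End(1)$. Then $\id_1=g(fg)f=\lambda\cdot gf=\lambda$, so $f$ is an isomorphism. The last morphism of the chain therefore has a right inverse as well as a left inverse. Remove it and repeat.
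\end{proof}

We write $a^R$ for a right adjoint of a $1$-morphism $a$, and $\eta_a:\id\Rightarrow a^Ra$ for the unit. Whiskering is denoted by juxtaposition.

\begin{lemma}\label{lem:whisker}
Let $h:a\Rightarrow b$ be a $2$-morphism in a bicategory, where $a$ and $b$ have right adjoints. Then $h$ is invertible if either
\begin{enumerate}
\item $a^Rh$ and $b^Rh$ are invertible; or
\item $a$ is an equivalence and $(a^Rh)\circ\eta_a$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $c=a$ and $c=b$ we have $\Hom(c,-)\cong\Hom(\id,c^R-)$, so composition with $h$ is a bijection $\Hom(c,a)\to\Hom(c,b)$. Taking $c=b$ gives $k$ with $h\circ k=\id_b$. Then $h\circ k\circ h=h$, and taking $c=a$ gives $k\circ h=\id_a$.

(2) Here $\eta_a$ is invertible, and hence so is $a^Rh$. Whiskering with the equivalence $a^R$ reflects invertibility.
\end{proof}

\section{First observations about handles}\label{sec:handles}

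\subsection{Conventions}
Let $\cB$ be the homotopy bicategory of the $(n-2)$-fold endomorphisms of the unit in $\Bord^{(X,\xi)}_{d;n}$. Its objects are closed $(d-2)$-manifolds, its $1$-morphisms are bordisms, and its $2$-morphisms are classes of $d$-dimensional bordisms with corners. Outside the proof of Lemma~\ref{lem:handles} we only use the restriction $\cZ:\cB\to\cD$, where $\cD$ is obtained from $\cC$ in the same way. We say that $\cZ$ \emph{inverts} $W$ if $\cZ(W)$ is invertible.

This restriction contains two non-extended theories. One is defined on closed $(d-1)$-manifolds and $d$-dimensional bordisms, with values in $\End_\cD(1)$. The other is defined on closed $(d-2)$-manifolds and $(d-1)$-dimensional bordisms, with values in the homotopy category of $\cD$. Lemma~\ref{lem:chain} applies to both targets. In $\End_\cD(1)$ the tensor product agrees with composition, so an object is invertible exactly when it is an equivalence in $\cD$.

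We use two standard properties of the bordism category; see \cite[Sect.~2.2--2.4]{Lurie}.
\begin{itemize}
\item \emph{Cylinders.} A bordism diffeomorphic to a product is invertible, whatever structure it carries. In particular, manifolds related by a diffeomorphism and an isotopy of structures are equivalent.
\item \emph{Duality.} Objects have duals, and $k$-morphisms have adjoints for $0<k<n$. For a $1$-morphism $a:\emptyset\to\Sigma$ of $\cB$, the adjoint $a^R$ is the manifold $a$ read backwards, with a suitable structure. The unit $\eta_a$ is $a\times I$, read as a bordism from $\emptyset$ to the double of $a$.
\end{itemize}

A \emph{cup} is a disk read as a bordism from $\emptyset$ to its boundary, and a \emph{cap} is a disk read in the other direction. Every cap is the dual of a cup. So a theory which inverts the $d$-dimensional cups also inverts the $d$-dimensional caps.

On a contractible manifold, the isotopy classes of structures lying in a given component $[x]$ of $X$ form a single orbit of $\pi_0O(d)$, by the exact sequence of the fibration $\xi$. Each of them is therefore $x_*$ of a framing. On a disk the action is realized by a reflection. Hence each component of $X$ has just one cup of dimension $d$ and one of dimension $d-1$, up to composition with a cylinder.

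\begin{lemma}\label{lem:cup}
Suppose that $\cZ$ inverts a non-empty connected closed manifold $N$ of dimension $d-1$ or $d-2$. Let $D$ be the cup of dimension $\dim N+1$ in the same component of $X$. Then $\cZ(D):1\to\cZ(\partial D)$ is a split monomorphism.
\end{lemma}

\begin{proof}
Deleting an open disk from the interior of $N\times I$ gives a bordism $N\sqcup\partial D\to N$ which is left inverse to $\id_N\sqcup D$. So $\id_{\cZ(N)}\otimes\cZ(D)$ is a split monomorphism. Now tensor with the inverse of $\cZ(N)$.
\end{proof}

\subsection{Handles}
A \emph{handle} of index $j$, for $0\le j\le d$, is the manifold $h=D^j\times D^{d-j}$ with any $(X,\xi)$-structure. After thickening its corner to a cylinder, we regard it as a $2$-morphism of $\cB$,
\[
 h:\ a=S^{j-1}\times D^{d-j}\ \Longrightarrow\ b=D^j\times S^{d-j-1},
\]
where $a$ and $b$ are bordisms from $\emptyset$ to $S^{j-1}\times S^{d-j-1}$. The handles of index $0$ and $d$ are the $d$-dimensional cups and caps. For any handle, the composite $(a^Rh)\circ\eta_a$ is $h$ with a collar attached along $a$. Thus
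\begin{equation}\label{eq:mate}
 (a^Rh)\circ\eta_a\quad\text{is a $d$-dimensional cup.}
\end{equation}

\begin{lemma}\label{lem:handles}
If $\cZ:\Bord^{(X,\xi)}_{d;n}\to\cC$ inverts every handle, then $\cZ$ is invertible.
\end{lemma}

\begin{proof}
An $n$-morphism is a $d$-manifold whose faces, other than its source and target, are products. Choose a Morse function which extends the projection to $I$ on those faces and has distinct critical values. This writes the $n$-morphism as a composite of cylinders and of bordisms $W$ obtained by attaching one handle $h:a\Rightarrow b$ in the interior of the source \cite[Sect.~2--3]{Milnor}. Let $Y$ be the source of such a $W$ with the interior of $a$ deleted, regarded as an $(n-1)$-morphism with $\partial a$ added to its source. Up to cylinders, $W$ is $\id\sqcup h$ whiskered with $Y$. So $\cZ$ inverts $W$, and hence every $n$-morphism.

Suppose now that $\cZ$ inverts all $(k+1)$-morphisms, where $0\le k<n$. Every $k$-morphism has an adjoint (a dual, if $k=0$), and $\cZ$ inverts the unit and counit. So $\cZ$ inverts all $k$-morphisms. Continue down to $k=0$.
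\end{proof}

\section{The two-dimensional case}\label{sec:two}

\begin{proposition}\label{prop:two}
Let $d=n=2$ and let $(X,\xi)$ be spherophilic. If $\cZ$ inverts $(S^1,x_*\theta_{+1})$ for each $[x]\in\pi_0X$, then $\cZ$ is invertible.
\end{proposition}

\begin{proof}
We show that $\cZ$ inverts the handles in a given component $[x]$. Let $C=(S^1,x_*\theta_{+1})$ be the outgoing boundary of the cup.\footnote{The opposite sign convention replaces $C$ by its dual, which does not affect the hypothesis.} By Lemma~\ref{lem:cup} the value of the cup is a split monomorphism $1\to\cZ(C)$, and by Lemma~\ref{lem:chain} it is invertible. So $\cZ$ inverts cups and caps.

Let $h:a\Rightarrow b$ have index $1$. Each of $a$ and $b$ consists of two intervals, so each of $\eta_a$ and $\eta_b$ consists of two cups. In particular $\cZ$ inverts $\eta_a$, and then by \eqref{eq:mate} it inverts $a^Rh$.

The bordism $b^Rh$ is a pair of pants from the circle $b^Ra$ to $b^Rb\cong C\sqcup C$. Since $S^2$ has a structure in the component $[x]$, deleting a cup from it leaves a cap $C\to\emptyset$. Gluing this cap to one leg of $b^Rh$ produces a cylinder. As $\cZ$ inverts the cap and the cylinder, it inverts $b^Rh$.

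By Lemma~\ref{lem:whisker}(1), $\cZ$ inverts $h$. Now apply Lemma~\ref{lem:handles}.
\end{proof}

\section{Dimensional reduction along a torus}\label{sec:tori}

In this section and the next, $d\ge3$ and $\cZ$ is a framed theory, meaning that $X=EO(d)$. Fix a loop $\rho:\R/\Z\to SO(d)$ generating $\pi_1SO(d)=\Z/2$. For $1\le m\le d-1$, comparison with the Lie group framing identifies framings of $T^m=\R^m/\Z^m$ with maps $T^m\to GL_d(\R)$. Let $T^m_\rho$ be the torus framed by the map $t\mapsto\rho(t_1)$.

\begin{lemma}\label{lem:tori}
Let $\gamma_1,\dots,\gamma_m$ be loops in $GL_d(\R)$, not all null-homotopic. Then $T^m$, framed by $t\mapsto\gamma_1(t_1)\cdots\gamma_m(t_m)$, is equivalent to $T^m_\rho$.
\end{lemma}

\begin{proof}
Each $\gamma_i(s)$ is homotopic to $\rho(e_is)g_i$, with $e_i\in\{0,1\}$ and $g_i$ constant, and conjugation by a constant preserves the homotopy class of $\rho$. Taking $\rho$ to be a homomorphism, as we may, the framing is therefore homotopic to $\rho(e\cdot t)g$, with $g$ constant and $0\ne e\in\{0,1\}^m$. The vector $e$ is primitive, so there is $A\in GL_m(\Z)$ with $e\cdot At=t_1$. Precomposing $A$ with $t_1\mapsto-t_1$ if necessary, we arrange that $e\cdot At=\pm t_1$ and that $g(A\oplus1)$ has positive determinant. The pullback of the framing along $A$ is $\rho(\pm t_1)\,g(A\oplus1)$, which is homotopic to $\rho(t_1)$.
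\end{proof}

The framing $\theta_{+1}$ differs from the Lie group framing of the circle by a generator of $\pi_1SO(2)$. So $(T^{d-1},\theta_{+1\times\Lie})$ is equivalent to $T^{d-1}_\rho$.

\begin{proposition}\label{prop:descend}
If $\cZ$ inverts $T^{d-1}_\rho$, then it inverts the object $T^{d-2}_\rho$ of $\cB$.
\end{proposition}

\begin{proof}
A \emph{$3$-framing} of a surface $Y$ is a trivialization $\varphi$ of $\varepsilon\oplus TY$, where $\varepsilon$ is the trivial line bundle. This tangential structure is given by the connected space $O(3)/O(2)$, and it is spherophilic because $S^2\subset\R^3$. Frame $T^{d-2}\times Y$ by
\[
 T(T^{d-2})\oplus TY\xrightarrow{\ \Lie\ }\varepsilon^{d-3}\oplus(\varepsilon\oplus TY)
 \xrightarrow{\ 1\oplus\varphi\ }\varepsilon^d\xrightarrow{\ \rho(t_1)\ }\varepsilon^d .
\]
The same formula applies to points and $1$-manifolds, with $TY$ stabilized to rank two, and it is compatible with gluing and disjoint union. Hence $\cZ(T^{d-2}\times-)$ is an extended two-dimensional $3$-framed theory with values in $\cD$.

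Any $3$-framed circle gives a framing of $T^{d-1}$ of the form $\rho(t_1)\gamma(t_{d-1})$, which $\cZ$ inverts by Lemma~\ref{lem:tori}. By Proposition~\ref{prop:two} the two-dimensional theory is invertible. Its value on a point is $\cZ(T^{d-2}_\rho)$.
\end{proof}

\section{Products of spheres}\label{sec:spheres}

Put $m=d-2\ge1$. The space $O/O(d)$ is $(d-1)$-connected. Hence every stable framing of a manifold of dimension at most $m+1$ is induced by a framing, and in dimension at most $m$ this framing is unique up to homotopy.

\begin{definition}
A stable framing of $S^{k_1}\times\dots\times S^{k_r}$ is \emph{standard} if it extends over $D^{k_1+1}\times\dots\times D^{k_r+1}$.
\end{definition}

Up to homotopy there are two standard stable framings, and a reflection exchanges them. So an $m$-dimensional product of spheres determines an object of $\cB$, up to equivalence, which we denote by the same symbol. The standard stable framing of $(S^1)^m$ differs from the Lie group framing by a product of essential loops, one in each coordinate. By Lemma~\ref{lem:tori} this object is $T^m_\rho$.

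For $p,q\ge0$ with $1\le p+q\le m$, choose a stable framing of $H=D^{p+1}\times D^{q+1}$. Let
\[
 U:S^{p+q}\to S^p\times S^q
\]
be the stably framed bordism obtained from $S^p\times D^{q+1}\subset\partial H$ by deleting an open disk from its interior. Both ends of $U$ are standard: the target by definition, and the source because it bounds the deleted disk.

\begin{lemma}\label{lem:split}
Let $N$ be a point or a standard product of spheres, with $p+q+\dim N=m$. Give $U\times N$ any framing which induces the product stable framing. Then
\[
 \cZ(U\times N):\cZ(S^{p+q}\times N)\to\cZ(S^p\times S^q\times N)
\]
is a split monomorphism in the homotopy category of $\cD$.
\end{lemma}

\begin{proof}
Delete an open disk from the other half $D^{p+1}\times S^q$ of $\partial H$, to get a stably framed bordism $V:S^p\times S^q\to S^{p+q}$. The composite $V\circ U$ is the sphere $\partial H$ with two disks deleted, so it is a cylinder. Choose a framing of $V\times N$ which induces its stable framing. By uniqueness in dimension $m$, we may take it to match the framing of $U\times N$ along the common end. Then $(V\times N)\circ(U\times N)$ is a framed cylinder, and is therefore invertible.
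\end{proof}

\begin{proposition}\label{prop:source}
If $\cZ$ inverts $T^m_\rho$, then it inverts the $(d-1)$-dimensional cup, as well as the source $a$ of every handle of index $1\le j\le d-1$.
\end{proposition}

\begin{proof}
Let $P$ be an $m$-dimensional product of spheres of positive dimensions. We can pass from $S^m$ to $P$, and from $P$ to $(S^1)^m$, by repeatedly replacing a factor $S^{p+q}$ by $S^p\times S^q$, with $p,q\ge1$. Lemmas~\ref{lem:cup} and \ref{lem:split} thus give a chain of split monomorphisms
\[
 1\xrightarrow{\ \cZ(\mathrm{cup})\ }\cZ(S^m)\to\dots\to\cZ(P)\to\dots\to\cZ(T^m_\rho).
\]
By Lemma~\ref{lem:chain} they are all isomorphisms. So $\cZ$ inverts the cup and every such $P$. It also inverts $S^0\times S^m\cong S^m\sqcup S^m$. Hence it inverts $S^p\times S^q$ for all $p,q\ge0$ with $p+q=m$.

Given a handle of index $j$, put $p=j-1$ and $q=d-j-1$, and take $H$ to be the handle itself. Its source $a=S^p\times D^{q+1}$ is the composite of a cup and $U$. By Lemma~\ref{lem:split}, $\cZ(U)$ is a split monomorphism between invertible objects, so it is invertible by Lemma~\ref{lem:chain}. Therefore $\cZ$ inverts $a$.
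\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\cC$ be a symmetric monoidal $(\infty,n)$-category, and let $\cZ:\Bord^{(X,\xi)}_{d;n}\to\cC$ be a topological field theory. Suppose that $d\ge3$ or that $(X,\xi)$ is spherophilic. If $\cZ(T^{d-1},x_*\theta_{+1\times\Lie})$ is invertible for each $[x]\in\pi_0X$, then $\cZ$ is invertible.
\end{theorem}

\begin{proof}
The case $d=2$ is Proposition~\ref{prop:two}, so let $d\ge3$. By Lemma~\ref{lem:handles} we need only show that $\cZ$ inverts handles. A handle is contractible, so up to isotopy it is $x_*$ of a framed handle, for one of the given points $x$. Replacing $\cZ$ by $\cZ\circ x_*$, we may assume that $\cZ$ is a framed theory which inverts $T^{d-1}_\rho$. By Proposition~\ref{prop:descend} it inverts $T^{d-2}_\rho$, so Proposition~\ref{prop:source} applies.

Let $c$ be the $(d-1)$-dimensional cup. Since $\cZ(c)$ is an equivalence, $\cZ$ inverts the unit $\eta_c$, which is the $d$-dimensional cup. It therefore inverts the handles of index $0$ and $d$. If $h:a\Rightarrow b$ is any other handle, then $\cZ(a)$ is an equivalence, and $\cZ$ inverts $(a^Rh)\circ\eta_a$ by \eqref{eq:mate}. By Lemma~\ref{lem:whisker}(2), $\cZ$ inverts $h$.
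\end{proof}

\end{document}
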